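\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\BC}{{\mathbb C}}
\newcommand{\BF}{{\mathbb F}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\MC}{\operatorname{MC}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Isomorphic simple Jacobians in large genus]
{Curves over $\BQ$ of arbitrarily large genus with isomorphic absolutely simple Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

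\begin{abstract}
For every $g\ge 10$ with $g\equiv 2\bmod 8$ we write down a family of pairs of
geometrically non-isomorphic genus-$g$ curves over $\BQ$ whose Jacobians are
absolutely simple and are isomorphic over $\BQ$ as unpolarized abelian
varieties. The family has $(g-2)/8$ moduli. When $g$ is large, the numbers of
rational points on the two curves can be prescribed independently, with both
curves everywhere locally soluble; in particular, an absolutely simple Jacobian
does not determine whether a curve violates the Hasse principle. A second
construction gives examples over $\overline{\BQ}$ in every genus $g\ge 14$
congruent to $2$ or $6$ modulo $12$. In both constructions the isomorphism is the
sum of two isogenies of coprime degrees, and simplicity is proved by means of
Katz's middle convolution.
\end{abstract}

\maketitle

\section{Introduction}
\label{S-intro}

A curve can be recovered from its Jacobian and theta divisor, but not always from
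its Jacobian alone. When the Jacobian splits, one can try to produce a second
curve by gluing the factors together in a new way. When the Jacobian is simple
there is no such recourse. It must have a second principal polarization, which
forces it to have extra endomorphisms, and both polarizations must give points of
the Jacobian locus, whose codimension $(g-2)(g-3)/2$ grows quickly with the
genus~$g$.

Accordingly, the characteristic-$0$ examples with simple Jacobians in the
literature have small genus. For genus $2$ and $3$ see Lange~\cite{Lange} and
Rotger~\cite{Rotger}; Ciliberto and van der Geer~\cite{CvdG} found curves of
genus $4$ with isomorphic Jacobians. Howe~\cite{Howe} asked for examples that are
useful in arithmetic: they should be defined over $\BQ$, come in infinite
families, and have absolutely simple Jacobians. He met all three demands in
genus~$2$, and deduced that a Jacobian does not determine whether a curve has real
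or rational points. Other genus-$2$ examples appear in~\cite{GGR}
and~\cite{Abdellatif}. In large genus there are two kinds of result.
Mestre~\cite{Mestre} and Smith~\cite{Smith} construct curves whose Jacobians are
absolutely simple and \emph{isogenous}. Prasad~\cite{Prasad} uses an integral
Gassmann triple of Scott to construct curves whose Jacobians are isomorphic, but
these Jacobians break up along with a permutation representation of degree~$203$.
We know of no earlier example, even over $\BC$, of two distinct curves of genus
greater than $4$ with isomorphic simple Jacobians.

In this paper we show that such curves exist in arbitrarily large genus, and that
they can be defined over~$\BQ$. Set
\begin{align*}
\Delta&=(u^2+15u+16)(25u^2-16u+9),\\
x&=-17\,(5u^2+7u+12)(u^2+2u-1)/\Delta,\\
h&=(x^2-1)^2,
\end{align*}
so that $h$ is a rational function of $u$ of degree $16$. Define two sextics
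$\Phi_\pm=q\,Q_\pm$ by
\begin{align*}
q&=25u^2+120u-144,\\
Q_+&=38575u^4+304870u^3+556363u^2+653556u+517788,\\
Q_-&=3732u^4-14724u^3+2347u^2+4490u-1385,
\end{align*}
and let $c=120\,(8788/85169)^2$.

\begin{defn}
Let $K$ be a field of characteristic $0$. A polynomial $f\in K[\tau]$ is
\emph{admissible} if it is separable and $f(0)f(1)f(c)\ne0$. For such an $f$ we
let $C_+(f)$ and $C_-(f)$ be the smooth projective curves over $K$ defined by
$$C_\pm(f)\colon\quad y^2=\Phi_\pm(u)\,f(h(u)).$$
\end{defn}

\begin{theorem}
\label{T-iso}
Let $K$ be a field of characteristic $0$ and let $f\in K[\tau]$ be admissible of
degree $r$. Then $C_+(f)$ and $C_-(f)$ have genus $8r+2$, and their Jacobians are
isomorphic over~$K$.
\end{theorem}

\begin{theorem}
\label{T-simple}
Let $K$ be a number field and let $f_0\in K[\tau]$ be admissible. For all but
finitely many $t\in K$ the polynomial $f=(\tau-t)f_0$ has the following
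properties: the geometric endomorphism ring of $\Jac C_+(f)$ is $\BZ[\sqrt6]$, so
that this Jacobian is absolutely simple, and the curves $C_+(f)$ and $C_-(f)$ are
geometrically non-isomorphic. Moreover, only finitely many monic admissible $f$
give rise to any one geometric isomorphism class of curves $C_+(f)$.
\end{theorem}

Thus for every $g\ge10$ with $g\equiv2\bmod 8$ we obtain infinitely many pairs of
genus-$g$ curves over $\BQ$ with isomorphic absolutely simple Jacobians, in a
family with $(g-2)/8$ moduli.

In Howe's example of a curve without rational points that shares its Jacobian with
a curve that has them, the obstruction is at the real place. The freedom in the
choice of $f$ lets us go much further.

\begin{theorem}
\label{T-points}
Let $a$ and $b$ be nonnegative integers and let $r\ge a+b+4$. There are infinitely
many pairs $(C,C')$ of curves of genus $8r+2$ over $\BQ$, lying in distinct
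geometric isomorphism classes, such that
\begin{itemize}
\item[(a)] $\Jac C$ and $\Jac C'$ are absolutely simple and isomorphic over
$\BQ$, while $C$ and $C'$ are geometrically non-isomorphic{\rm;}
\item[(b)] $C$ and $C'$ have points over every completion of $\BQ${\rm;}
\item[(c)] $\#C(\BQ)=2a$ and $\#C'(\BQ)=2b$.
\end{itemize}
\end{theorem}

If we do not insist on curves over $\BQ$, the same method reaches more genera.

\begin{theorem}
\label{T-more}
Suppose $g\ge14$ is congruent to $2$ or $6$ modulo $12$. Then there are infinitely
many pairs of non-isomorphic genus-$g$ curves over $\overline\BQ$ whose Jacobians
are isomorphic and have endomorphism ring $\BZ[2\sqrt3]$. In particular, these
Jacobians are simple.
\end{theorem}

The idea behind these theorems is to find \emph{two} isogenies $\psi_1$ and
$\psi_2$ between the same two Jacobians, with
$$\psi_1^\dagger\psi_1=2,\qquad \psi_2^\dagger\psi_2=3,\qquad
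\psi_1^\dagger\psi_2=\psi_2^\dagger\psi_1,$$
where the dagger denotes the dual with respect to the canonical polarizations.
Then $\psi_1+\psi_2$ behaves like the unit $\sqrt2+\sqrt3$. It is an isomorphism,
and it changes the polarization by $5+2\sqrt6$, which is not a square in
$\BZ[\sqrt6]$.

Several ingredients come from earlier work. Using a unit in a real quadratic order
to change a polarization is the mechanism of~\cite{Lange} and~\cite{Howe}. Our
$\psi_1$ is an isogeny of the type found by Mestre~\cite{Mestre}, and the device
of raising the genus by composing with a polynomial $f$ is used by
Smith~\cite{Smith}. The two representations from which we start underlie classical
Gassmann triples, in the affine group of $\BZ/8\BZ$ and in $\GL_2(\BF_3)$. The
group that results from combining them is closely related to the groups of order
$384$ in Sutherland's examples of number fields that are locally integrally
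equivalent but not integrally equivalent~\cite[\S4.3]{Sutherland}. Our use of
Faltings's theorem to control rational points is in the spirit of
Poonen~\cite{Poonen}.

In Section~\ref{S-pairs} we explain how pairs of integer matrices give
isomorphisms of hyperelliptic Jacobians, and in Section~\ref{S-monodromy} we give
a criterion for these Jacobians to be simple. In Section~\ref{S-tensor} we produce
suitable matrices from tensor products. We prove Theorems~\ref{T-iso}
and~\ref{T-simple} in Section~\ref{S-main}, Theorem~\ref{T-points} in
Section~\ref{S-points}, and Theorem~\ref{T-more} in Section~\ref{S-more}.
Section~\ref{S-examples} contains examples.

\section{Isomorphisms from pairs of isogenies}
\label{S-pairs}

Let $S$ be a finite subset of the complex $\tau$-line and let $\pi$ be the
fundamental group of $U=\BC\setminus S$. A \emph{signed representation} of $\pi$
is a lattice $L$ with an orthonormal basis, on which $\pi$ acts by isometries. The
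group $\pi$ permutes the vectors of length $1$ in $L$, and it permutes the pairs
$\{v,-v\}$ of such vectors, which we call \emph{axes}. These two $\pi$-sets define
covers of smooth projective curves
$$C(L)\longrightarrow X(L)\longrightarrow\BP^1,$$
the first of which has degree $2$. The points of $X(L)$ above a point
$s\in S\cup\{\infty\}$ correspond to the cycles, on the set of axes, of a small
loop $\gamma$ around~$s$. A cycle of length $n$ through $\{v,-v\}$ is a branch
point of $C(L)\to X(L)$ exactly when $\gamma^nv=-v$. We then call the cycle
\emph{negative}.

Twisting $L$ by a character $\pi\to\{\pm1\}$ does not change $X(L)$. For a
separable polynomial $f$, let $\chi_f$ be the character that defines $\sqrt f$; we
enlarge $S$ to contain the roots of $f$ whenever we use this character. If $X(L)$
is the $u$-line, mapping to $\BP^1$ by a function $h$, and if $C(L)$ is
$y^2=\Phi(u)$, then $C(L\otimes\chi_f)$ is $y^2=\Phi(u)f(h(u))$.

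\begin{proposition}
\label{P-iso}
Let $L$ be a signed representation and let $\eps\colon\pi\to\{\pm1\}$ be a
character. Suppose that $X(L)\cong\BP^1$ and that $C=C(L)$ and $C'=C(L\otimes\eps)$
are connected. Let $k\ge2$, and suppose that $\theta_1$ and $\theta_2$ are
endomorphisms of $L$ whose matrices have entries in $\{0,\pm1\}$ and satisfy
$$\theta_i\gamma=\eps(\gamma)\gamma\theta_i\quad(\gamma\in\pi),\qquad
\theta_1^t\theta_1=k,\qquad\theta_2^t\theta_2=k+1,\qquad
\theta_1^t\theta_2=\theta_2^t\theta_1 .$$
Let $W_i\subset C\times C'$ be the closure of the set of pairs $(v,v')$ that lie
over a common point of $U$ and satisfy $\langle\theta_iv,v'\rangle=1$, and let
$\psi_i\colon\Jac C\to\Jac C'$ be the homomorphism induced by $W_i$. Then
\begin{itemize}
\item[(a)] $\varphi=\psi_1+\psi_2$ is an isomorphism{\rm;}
\item[(b)] $\sigma=\psi_1^\dagger\psi_2$ satisfies $\sigma^\dagger=\sigma$ and
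$\sigma^2=k(k+1)${\rm;}
\item[(c)] if $\End\Jac C=\BZ[\sigma]$, then $C$ and $C'$ are not isomorphic.
\end{itemize}
\end{proposition}

\begin{proof}
The condition $\langle\theta_iv,v'\rangle=1$ is invariant under $\pi$, so $W_i$ is
a well-defined algebraic curve. Fix a point of $U$ and identify the fibers of $C$
and $C'$ above it with the unit vectors of $L$. For a unit vector $v$ let
$[v]\in\Jac C$ be the class of the divisor $(v)-(-v)$. This extends to a linear
map $L\to\Jac C$, and there is a similar map $L\to\Jac C'$. The definition of
$W_i$ gives $\psi_i[v]=[\theta_iv]$. The dual $\psi_i^\dagger$ is induced by the
transposed correspondence, so $\psi_i^\dagger[v']=[\theta_i^tv']$.

Since $X(L)\cong\BP^1$, all of the divisors $(v)+(-v)$ are linearly equivalent, as
the base point varies over $U$. Hence $[v]-[w]$ is the class of $2(v)-2(w)$, and
the classes $[v]$ generate $\Jac C$. The relations among the matrices therefore
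give
$$\psi_1^\dagger\psi_1=k,\qquad\psi_2^\dagger\psi_2=k+1,\qquad
\psi_1^\dagger\psi_2=\psi_2^\dagger\psi_1 ,$$
and $\sigma^2$ acts as $\theta_1^t\theta_2\theta_2^t\theta_1=k(k+1)$. This
proves~(b). We also find that $(\psi_2-\psi_1)^\dagger\varphi=1$. Likewise
$\psi_1\psi_1^\dagger=k$, so the two Jacobians have the same dimension, and (a)
follows.

If $C\cong C'$, there is an isomorphism $\iota\colon\Jac C\to\Jac C'$ with
$\iota^\dagger\iota=1$. Under the hypothesis of~(c) we can write
$\iota^{-1}\varphi=m+n\sigma$ with $m,n\in\BZ$, and then
$$(m+n\sigma)^2=\varphi^\dagger\varphi=2k+1+2\sigma .$$
As $k(k+1)$ is not a square, this forces $mn=1$ and $1+k(k+1)=2k+1$, which is
impossible for $k\ge2$.
\end{proof}

The conditions on $\theta_1$ and $\theta_2$ are unaffected when $L$ is replaced by
$L\otimes\chi_f$. A single representation $L$ therefore gives examples in
infinitely many genera.

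\section{Simplicity and specialization}
\label{S-monodromy}

Fix a prime $\ell$. We say that an abelian variety $A$ over a number field has
\emph{small commutant} if, for every open subgroup of the absolute Galois group,
the endomorphisms of the rational $\ell$-adic Tate module of $A$ that commute with
this subgroup form a space of dimension at most $2$. In this case the geometric
endomorphism ring of $A$ has rank at most $2$. If that ring contains a square root
of a non-square integer, then it is an order in a quadratic field, and $A$ is
absolutely simple.

We need three results from the literature.

\begin{itemize}
\item[(K)] Let $V$ be a complex local system on $U$ with finite monodromy. The
spaces $H^1(\BP^1,j_*(V\otimes\chi_{\tau-t}))$, where $t\in U$ and $j$ is the
inclusion of $U\setminus\{t\}$, form a local system $\MC(V)$ on $U$, the
\emph{middle convolution} of $V$. If $V$ is irreducible of rank at least $2$, then
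$\MC(V)$ is irreducible and determines $V$ up to isomorphism, because middle
convolution is invertible. See Katz~\cite[\S\S2.8--2.9 and Thm.~3.3.3]{Katz}.
\item[(CT)] Consider an abelian scheme over a smooth curve over a number field
$K$, and let $G$ be the image of the arithmetic fundamental group of the curve
acting on the $\ell$-adic Tate module. For all but finitely many $K$-points of the
curve, the Galois image of the fiber is open in $G$. See Cadoret and
Tamagawa~\cite[Thm.~1.1 and \S5]{CT}.
\item[(S)] For an abelian scheme over a nonempty open subset of an affine space
over $\BQ$, the Galois image of the fiber is equal to $G$ at all rational points
outside a thin set. See Serre~\cite[\S10.6]{Serre}.
\end{itemize}

The Galois image of every closed fiber is contained in $G$, up to conjugacy. So
(S) has the following consequence.

\begin{lemma}
\label{L-thin}
In the situation of {\rm(S)}, if one closed fiber has small commutant, then so do
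the fibers at all rational points outside a thin set. \qed
\end{lemma}

\begin{proposition}
\label{P-simple}
Let $L$ be a signed representation with $X(L)\cong\BP^1$. Suppose that
\begin{itemize}
\item[(i)] a small loop around each point of $S$ acts on $L$ with order at most
$2${\rm;}
\item[(ii)] $L\otimes\BC$ is the sum of two non-isomorphic irreducible
representations, each of dimension at least $2$.
\end{itemize}
Write $C(L)$ as $y^2=\Phi(u)$ and the map $X(L)\to\BP^1$ as $h(u)$, and suppose
that $\Phi$ and $h$ are defined over a number field $K$. Then for all but finitely
many $t\in K$ the Jacobian of $C_t\colon y^2=\Phi(u)(h(u)-t)$ has small commutant.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the monodromy group of the family $\{C_t\}_{t\in U}$, acting on
$H=H^1(C_t,\BC)$. The direct image of the constant sheaf under $C_t\to\BP^1$ is
the sum of $j_*(L\otimes\chi_{\tau-t}\otimes\BC)$ and the direct image of the
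constant sheaf on $X(L)$. Since $X(L)$ has genus $0$, the second summand has no
$H^1$. Thus $H=\MC(L\otimes\BC)$. By (ii) and (K), this is the sum of two
non-isomorphic irreducible representations of $\Gamma$, so the commutant of
$\Gamma$ has dimension~$2$.

We claim that the Zariski closure of $\Gamma$ is connected. The branch divisor of
$C_t\to X(L)$ is $D+h^*(t)$, where $D$ is a fixed reduced divisor lying over
$S\cup\{\infty\}$. Let $s\in S$. By (i), the cycles at $s$ have length at most $2$,
and those of length $2$ are not negative. In other words, $h^*(s)$ has
multiplicities at most $2$, and its double points do not lie in $D$. Hence
$D+h^*(s)$ has multiplicities at most $2$, and the family extends over $t=s$ with
a fiber whose only singularities are nodes. By the Picard--Lefschetz formula, the
local monodromy at $s$ is unipotent. The loops around the points of $S$ generate
$\pi$, so $\Gamma$ is generated by unipotent elements. This proves the claim.

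It follows that every subgroup of finite index in $\Gamma$ has the same Zariski
closure as $\Gamma$, and so has a $2$-dimensional commutant. An open subgroup of
the group $G$ in (CT) contains such a subgroup of $\Gamma$, so the proposition
follows from~(CT).
\end{proof}

\section{A tensor product construction}
\label{S-tensor}

Let $N$ be the lattice of rank $4$ generated by unit vectors $e_v$, for nonzero
$v\in\BF_3^2$, subject to $e_{-v}=-e_v$. The group $\GL_2(\BF_3)$ acts on $N$, and
it permutes the four axes through $\PGL_2(\BF_3)\cong S_4$. Define
$$\theta_N(e_v)=\sum_{\det(v,w)=1}e_w .$$
The matrix of $\theta_N$ is skew-symmetric, its off-diagonal entries are $\pm1$,
and $\theta_Ng=\det(g)\,g\theta_N$ for all $g\in\GL_2(\BF_3)$. Since
$\SL_2(\BF_3)$ is doubly transitive on the axes, a matrix that commutes with it is
determined by one diagonal and one off-diagonal entry. So the commutant of
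$\SL_2(\BF_3)$ is spanned by $1$ and $\theta_N$. The symmetric matrix $\theta_N^2$
is therefore a scalar, and $\theta_N^2=-3$.

We record three facts about lifts from $S_4$ to $\GL_2(\BF_3)$. A transposition
has two lifts, both conjugate to $\operatorname{diag}(1,-1)$; each acts by $+1$ on
one of its two fixed axes and by $-1$ on the other. A lift of a double
transposition has determinant $1$ and square $-1$. A lift of a $4$-cycle has
fourth power $-1$. In particular, a subgroup of $\GL_2(\BF_3)$ that maps onto
$S_4$ contains $-1$ and is the whole group.

\begin{lemma}
\label{L-tensor}
Let $\rho\colon\pi\to\GL_2(\BF_3)$ be surjective, and let $\pi$ act on $N$ through
$\rho$. Let $M$ be an absolutely irreducible signed representation of $\pi$, and
let $\theta_M$ be a skew-symmetric endomorphism of $M$ whose square is a nonzero
scalar and which satisfies $\theta_M\gamma=\det\rho(\gamma)\,\gamma\theta_M$ for
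all $\gamma$. Suppose that some $\gamma$ with $\det\rho(\gamma)=-1$ acts on $M$ as
an element of a normal $2$-subgroup of the image of $\pi$ in $\GL(M)$. Then
\begin{itemize}
\item[(a)] the image under $\rho$ of the kernel of $\pi\to\GL(M)$ contains
$\SL_2(\BF_3)${\rm;}
\item[(b)] the curve $X(M\otimes N)$ is connected{\rm;}
\item[(c)] $M\otimes N$ satisfies condition {\rm(ii)} of
Proposition~{\rm\ref{P-simple}}.
\end{itemize}
\end{lemma}

\begin{proof}
The image in (a) is a normal subgroup of $\GL_2(\BF_3)$. If it does not contain
$\SL_2(\BF_3)$, then it lies in the quaternion subgroup, and the composite map
$\pi\to\GL_2(\BF_3)\to S_3$ factors through the image of $\pi$ in $\GL(M)$. The
given $\gamma$ would then map to a transposition lying in a normal $2$-subgroup of
$S_3$, which is absurd. This proves~(a). The group $\pi$ is transitive on the axes
of $M$ because $M$ is irreducible, so (b) follows.

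By (a), an endomorphism of $M\otimes N\otimes\BC$ that commutes with $\pi$ has the
form $A\otimes1+B\otimes\theta_N$. Here $A$ and $B\theta_M^{-1}$ commute with
$\pi$, so they are scalars by Schur's lemma. The commutant of $\pi$ is thus
spanned by $1$ and $\theta_M\otimes\theta_N$. The latter has trace $0$ and its
square is a nonzero scalar, so its two eigenspaces are non-isomorphic irreducible
representations of equal dimension.
\end{proof}

\section{Proof of Theorems~\ref{T-iso} and~\ref{T-simple}}
\label{S-main}

We will show that the $u$-line is the fiber product of two quartic covers of the
$\tau$-line, identify $C_\pm(1)$ with the curves attached to two signed
representations, and check that the correspondences of Proposition~\ref{P-iso} are
defined over the ground field.

\subsection*{The fiber product}
Let $\kappa=85169=7\cdot23^3$ and let
$$P(z)=z^2(z^2+1156z+598^2)/\kappa^2 .$$
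We have
\begin{align*}
\kappa^2(P(z)-1)&=(z+529)^2\bigl((z+49)^2-2\cdot119^2\bigr),\\
\kappa^2(P(z)-c)&=(z+338)^2\bigl((z+240)^2-120\cdot34^2\bigr),
\end{align*}
so $P$ has three simple critical points, with critical values $0$, $1$, and $c$.
Define functions of $u$ by
\begin{gather*}
z=-1058\,(u+5)(2u+3)(3u-2)(5u-1)/\Delta,\\
\mu=\frac{27u^2+14u+41}{23(u^2-2u-1)},\qquad w=161+\mu(z+529).
\end{gather*}
Expanding, one finds that
\begin{equation}
\label{E-zw}
z+529=\frac{14(7-23\mu)}{\mu^2-1},\qquad w^2=z^2+1156z+598^2,\qquad
\kappa(x^2-1)=zw .
\end{equation}
Consequently $h=(x^2-1)^2=P(z)$. Next we locate the roots of $\Phi_\pm$.

\begin{lemma}
\label{L-roots}
At the two roots of $q$ we have $x^2=2$ and $z=119x-49$. At the four roots of
$Q_\pm$ we have
$$z=34d-240,\qquad \kappa(x^2-1)=\pm8788\,d,\qquad\text{where } d^2=120 .$$
\end{lemma}

\begin{proof}
The roots of $q$ are $-12(1\pm\sqrt2)/5$, and substitution gives $x=\pm\sqrt2$ and
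$z=119x-49$. For the second statement, multiplying by $23^2(u^2-2u-1)^2/16$ turns
the polynomials
$$p_+=3247\mu^2-2926\mu+127\qquad\text{and}\qquad p_-=87+42\mu-17\mu^2$$
into $Q_+$ and $Q_-$. The first equation in~\eqref{E-zw} gives
\begin{align*}
(\mu^2-1)\bigl(17w-13(z+818)\bigr)&=-2p_+,\\
(\mu^2-1)\bigl(17w+13(z+818)\bigr)&=-60p_- .
\end{align*}
So the roots of $Q_\pm$ lie over the points where the line $17w=\pm13(z+818)$
meets the conic in~\eqref{E-zw}. These points are $z=34d-240$, $w=\pm26(17+d)$,
and at them $zw=\pm8788d$.
\end{proof}

The polynomials $\Phi_\pm$ are separable, and the lemma shows that $h=1$ at the
roots of $q$ and $h=c$ at the roots of $Q_\pm$.

\subsection*{The representations}
Take $S=\{0,1,c\}$, and let $\gamma_0$, $\gamma_1$, $\gamma_c$ be standard free
generators of $\pi$, whose product is a loop around $\infty$.

On the fiber of the cover $\tau=(x^2-1)^2$, the loop $\gamma_0$ acts as a double
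transposition, $\gamma_1$ acts as a transposition, and $\gamma_c$ acts trivially.
The action is transitive, so we may label the fiber by $\BZ/4\BZ$ in such a way
that $\gamma_0(j)=1-j$ and $\gamma_1(j)=-j$. The deck transformation $x\mapsto-x$
is then $j\mapsto j+2$. Two points $x$ and $x'$ of the fiber have labels of
opposite parity exactly when $x^2+x'^2=2$.

Let $\zeta$ be a primitive eighth root of unity and let $M=\BZ[\zeta]$, with
orthonormal basis $1,\zeta,\zeta^2,\zeta^3$. We lift the action on the fiber to a
signed representation by setting
$$\gamma_0(\zeta^j)=\zeta^{1-j},\qquad\gamma_1(\zeta^j)=\zeta^{-j},\qquad
\gamma_c(\zeta^j)=\zeta^{5j}=(-1)^j\zeta^j .$$
The image of $\pi$ lies in the affine group of $\BZ/8\BZ$, which is a $2$-group.
The element $\gamma_0\gamma_1$ acts as multiplication by $\zeta$. It has four
distinct eigenvalues, and $\gamma_1$ and $\gamma_c$ generate a group that permutes
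its eigenlines transitively, so $M$ is absolutely irreducible. Multiplication by
$\zeta+\zeta^3$ is a skew-symmetric map $\theta_M$ with square $-2$, and it
anticommutes with all three generators.

On the fiber of the cover $\tau=P(z)$, the three generators act as transpositions
that generate $S_4$. Identify this fiber with the set of axes of $N$, and lift the
three transpositions to obtain a surjection $\rho\colon\pi\to\GL_2(\BF_3)$. We are
free to change the sign of each lift.

Let $L=M\otimes N$. Lemma~\ref{L-tensor} applies, so $L$ satisfies condition (ii)
of Proposition~\ref{P-simple} and $X(L)$ is connected. Condition (i) is clear. The
curve $X(L)$ is the normalization of the curve $(x^2-1)^2=P(z)$, and it has degree
$16$ over the $\tau$-line. The $u$-line maps to $X(L)$ and also has degree $16$
over the $\tau$-line, so we may identify the two.

Now we find the negative cycles of $L$. Each generator acts as an involution, so
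only its fixed axes can be negative.
\begin{itemize}
\item The loop $\gamma_0$ fixes no axis of $M$, and hence no axis of $L$.
\item The loop $\gamma_1$ fixes the axes $x=\pm\sqrt2$ of $M$, with opposite
signs, and the axes $z=-49\pm119\sqrt2$ of $N$, with opposite signs. So there are
two negative cycles. They satisfy $z=119x-49$ for one choice of $\rho(\gamma_1)$
and $z=-119x-49$ for the other. We make the first choice; then they are the roots
of $q$.
\item The loop $\gamma_c$ fixes all four axes of $M$, with a sign that is $+1$ for
one value of $x^2-1$ and $-1$ for the other. It fixes the axes
$z=-240\pm34\sqrt{120}$ of $N$, with opposite signs. So there are four negative
cycles. By Lemma~\ref{L-roots} they are the roots of $Q_+$ for one choice of
$\rho(\gamma_c)$ and the roots of $Q_-$ for the other. We make the first choice.
\item The loop around $\infty$ acts on $M$ by $\zeta^j\mapsto\zeta^{5j+n}$ with
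$n$ odd, so its fourth power is $-1$ on $M$. It acts as a $4$-cycle on the axes of
$N$, so its fourth power is $-1$ on $N$ as well. Hence all of its cycles on the
axes of $L$ have length $4$, and none is negative.
\end{itemize}
Let $\eps=\chi_{\tau-c}$. Twisting by $\eps$ has the same effect as changing the
sign of $\rho(\gamma_c)$. Therefore, over $\BC$ and for every admissible $f$,
$$C(L\otimes\chi_f)=C_+(f)\qquad\text{and}\qquad
C(L\otimes\chi_f\otimes\eps)=C_-(f).$$
The function $h$ is unramified above the roots of $f$, and its poles have
order~$4$. So each curve has $6+16r$ branch points, and its genus is $8r+2$.

Finally, let
$$\theta_1=(\zeta+\zeta^{-1})\otimes1,\qquad\theta_2=\zeta^2\otimes\theta_N .$$
These are commuting symmetric matrices with entries in $\{0,\pm1\}$, and
$\theta_1^2=2$ and $\theta_2^2=3$. Multiplication by $\zeta+\zeta^{-1}$ commutes
with $\gamma_0$ and $\gamma_1$ and anticommutes with $\gamma_c$. Multiplication by
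$\zeta^2$ does the opposite, and $\theta_N$ anticommutes with all three
generators. Hence $\theta_i\gamma=\eps(\gamma)\gamma\theta_i$ for all $\gamma$, and
Proposition~\ref{P-iso} applies to $L\otimes\chi_f$ with $k=2$.

\subsection*{The field of definition}
To prove Theorem~\ref{T-iso} we may assume that $K$ is finitely generated, and
embed it in $\BC$. It then suffices to show that $W_1$ and $W_2$ are defined
over~$K$.

Let $Z_i$ be the image of $W_i$ in $\BP^1\times\BP^1$, with coordinates $(u,u')$,
and use primes to denote functions of $u'$. Reading off the nonzero entries of
$\theta_i$, we see that over $U$ these curves are given by
\begin{align*}
Z_1&\colon\quad x^2+x'^2=2,\quad z'=z,\\
Z_2&\colon\quad x'=-x,\quad P(z')=P(z),\quad z'\ne z .
\end{align*}
So they are defined over $\BQ$. They are also geometrically irreducible. Indeed,
$\pi$ acts on the labels $j$ through the dihedral group of order $8$, which is
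transitive on the ordered pairs of labels of opposite parity, and by
Lemma~\ref{L-tensor}(a) the kernel of this action is doubly transitive on the axes
of $N$.

Of the four points $(\pm v,\pm v')$ of $C_+(f)\times C_-(f)$ above a general point
of $Z_i$, two lie on $W_i$, and these two are exchanged by
$(y,y')\mapsto(-y,-y')$. Thus $W_i$ is cut out, above $Z_i$, by an equation
$$yy'=R_i\cdot f(h(u)),\qquad\text{where } R_i\in\BC(Z_i)\text{ and }
R_i^2=\Phi_+(u)\Phi_-(u').$$
We must show that $R_i\in\BQ(Z_i)$.

At $u=-5$ we have $(x,z,w)=(1,0,598)$, and at $u'=2/3$ we have
$(x',z',w')=(-1,0,-598)$. At these points $z$ and $z'$ are local parameters, and
by~\eqref{E-zw} so are $x^2-1$ and $x'^2-1$. Consider the branch through
$(-5,2/3)$ defined by $z'=z$. On it we have $x'^2-1=\pm(x^2-1)$, and the values of
$w$ and $w'$ show that the sign is negative. So this is a branch of $Z_1$. Now
consider the branch defined by $x'^2-1=x^2-1$. On it we have $x'=-x$, and $z'/z$
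tends to $-1$. So this is a branch of $Z_2$. Both branches are defined over $\BQ$,
so each of the fields $\BQ(Z_i)$ has a place of degree $1$ centered at $(-5,2/3)$.
Since
$$\Phi_+(-5)=663\cdot714^2\qquad\text{and}\qquad\Phi_-(2/3)=663\cdot(238/27)^2,$$
the value of $R_i$ at this place is a nonzero rational number. An automorphism of
$\BC$ takes $R_i$ to $\pm R_i$ and preserves this value, so it fixes $R_i$. Hence
$R_i\in\BQ(Z_i)$, and Theorem~\ref{T-iso} is proved. \qed

\begin{proof}[Proof of Theorem~{\rm\ref{T-simple}}]
The representation $L\otimes\chi_{f_0}$ satisfies the hypotheses of
Proposition~\ref{P-simple}, so $\Jac C_+(f)$ has small commutant for all but
finitely many $t\in K$. Its geometric endomorphism ring contains the element
$\sigma$ of Proposition~\ref{P-iso}, whose square is $6$. Since $\BZ[\sqrt6]$ is a
maximal order, the ring is equal to $\BZ[\sigma]$. By Proposition~\ref{P-iso}(c),
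the two curves are geometrically non-isomorphic.

For the last statement, fix a hyperelliptic curve, with branch set $B\subset\BP^1$.
An isomorphism from this curve to some $C_+(f)$ induces a M\"obius transformation
that takes three points of $B$ to three prescribed roots of $\Phi_+$. There are
only finitely many such transformations, and the image of $B$ determines the roots
of $f$.
\end{proof}

\begin{rem}
The fundamental unit $5+2\sqrt6$ of $\BZ[\sqrt6]$ is totally positive. So each
Jacobian in Theorem~\ref{T-simple} has exactly two principal polarizations up to
isomorphism, and both of them come from curves.
\end{rem}

\section{Proof of Theorem~\ref{T-points}}
\label{S-points}

We take $C=C_+(f)$ and $C'=C_-(f)$ for a suitable $f\in\BQ[\tau]$. As in the proof
of Theorem~\ref{T-simple}, statement (a) holds whenever $\Jac C_+(f)$ has small
commutant.

The $u$-line has no rational points above $\tau=\infty$, $1$, or $c$. Indeed,
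$\Delta$ and the numerator of $x$ have no rational roots, and neither $2$ nor $c$
is a square in $\BQ$.

\emph{Step 1: Local points.}
The functions
$$\nu=\frac{34(u^2+1)}{u^2-2u-1},\qquad\xi=\frac{17(u^2+2u-1)}{u^2-2u-1}$$
identify the $u$-line with the conic $\nu^2=2\xi^2+578$, and
$$x=\frac{2(14-\nu)\xi}{(\nu-30)(\nu+16)} .$$
At the points $(\nu,\xi)=(102,17\sqrt{17})$ and $(85/2,17\sqrt{34}/4)$ the values
of $x$ are $x_1=-187\sqrt{17}/531$ and $x_2=-323\sqrt{34}/975$. Let
$t_i=(x_i^2-1)^2$. These are distinct rational numbers outside $\{0,1,c\}$. A
point above $t_i$ has $x^2=x_i^2$ or $x^2=2-x_i^2$. The first number is not a
rational square and the second is negative, so no such point is rational.

If $f$ is admissible and $f(t_1)=f(t_2)=0$, then $C_+(f)$ and $C_-(f)$ have
Weierstrass points over $\BQ(\sqrt{17})$ and over $\BQ(\sqrt{34})$. The roots of
$q$ give Weierstrass points over $\BQ(\sqrt2)$. Every completion of $\BQ$ contains
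one of these three fields, so (b) holds.

\emph{Step 2: Prescribed points.}
Let $u\mapsto\bar u$ be the involution $(x,z)\mapsto(-x,z)$. The stabilizer in
$\pi$ of an axis of $L$ fixes only one other axis, by Lemma~\ref{L-tensor}(a). So
the only components of the curve $h(u')=h(u)$ of degree $1$ over the $u$-line are
$u'=u$ and $u'=\bar u$. By Lemma~\ref{L-roots}, the involution preserves the roots
of $Q_+$, preserves the roots of $Q_-$, and takes the roots of $q$ to two other
points. Hence the four functions $\Phi_\pm(u)$ and $\Phi_\pm(\bar u)$ are distinct
modulo squares in $\BC(u)$.

By Hilbert's irreducibility theorem we can choose $u_1,\ldots,u_{a+b}\in\BQ$ with
the following properties. The numbers $\tau_i=h(u_i)$ are distinct and lie outside
$\{0,1,c,t_1,t_2\}$; the only rational points above $\tau_i$ are $u_i$ and
$\bar u_i$; and the four numbers $\Phi_\pm(u_i)$ and $\Phi_\pm(\bar u_i)$ lie in
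distinct classes of $\BQ^*/\BQ^{*2}$. Put $\delta_i=\Phi_+(u_i)$ for $i\le a$ and
$\delta_i=\Phi_-(u_i)$ for $i>a$. If $f(\tau_i)\in\delta_i\BQ^{*2}$ for all $i$,
then $C_+(f)$ has exactly $2a$ rational points above the $\tau_i$, and $C_-(f)$
has exactly $2b$.

\emph{Step 3: Simplicity.}
Consider the polynomials $f$ of degree at most $r$, together with numbers $w_i$,
such that
$$f(t_1)=f(t_2)=0\qquad\text{and}\qquad f(\tau_i)=\delta_iw_i^2\quad
(1\le i\le a+b).$$
By interpolation, these data are parametrized by an affine space over $\BQ$. Let
$V$ be the open subset on which $f$ is admissible of degree $r$ and the $w_i$ are
nonzero. The proof of Theorem~\ref{T-simple} provides an admissible
$f\in\BQ[\tau]$ of degree $r$ that vanishes at $t_1$ and $t_2$ but not at any
$\tau_i$, and for which $\Jac C_+(f)$ has small commutant. After we adjoin square
roots, this $f$ gives a closed point of $V$. By Lemma~\ref{L-thin}, there is also
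a rational point of $V$ whose polynomial $f^*$ gives a Jacobian with small
commutant.

\emph{Step 4: Excluding other points.}
Let
$$B=(\tau-1)(\tau-c)(\tau-t_1)(\tau-t_2)\prod_i(\tau-\tau_i),$$
which has degree at most $r$, and for $\lambda\in\BZ$ let $f_\lambda=f^*+\lambda B$.
These polynomials satisfy the conditions in Steps 1 and 2. View $\Phi_\pm$ and
$\Delta$ as binary forms in $(u,v)$, and let $F_\lambda$ be the binary form
$\Delta^{4r}f_\lambda(h)$, of degree $16r$. Because $B$ vanishes at $1$ and $c$,
the difference $F_\lambda-F_0$ is divisible by $\Phi_+$ and by $\Phi_-$. So the
resultants of $F_\lambda$ with $\Phi_+$ and with $\Phi_-$ are nonzero and do not
depend on $\lambda$. Let $\Sigma$ be a finite set of primes outside which all of
the $F_\lambda$ are integral and the two resultants are units.

Suppose that $u$ and $v$ are coprime integers and that
$\Phi_\pm(u,v)F_\lambda(u,v)$ is a nonzero square. No prime outside $\Sigma$
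divides both factors, so $\Phi_\pm(u,v)$ has even valuation at every such prime.
Thus $(u:v)$ lifts to a rational point on one of finitely many twists of the
genus-$2$ curve $y^2=\Phi_\pm$. By Faltings's theorem, $(u:v)$ lies in a finite
set $E$ that does not depend on $\lambda$.

Each of the following conditions holds for all $\lambda$ outside a thin set.
\begin{itemize}
\item The polynomial $f_\lambda$ is admissible of degree $r$, and
$\Jac C_+(f_\lambda)$ has small commutant. This follows from Lemma~\ref{L-thin},
since it is true for $\lambda=0$.
\item The only rational roots of $f_\lambda$ are $t_1$ and $t_2$. Indeed,
$\gcd(f^*,B)$ is $(\tau-t_1)(\tau-t_2)$, so the quotient of $f_\lambda$ by this
polynomial is irreducible over $\BQ(\lambda)$, of degree $r-2\ge2$.
\item If $(u:v)\in E$ and $B(h(u:v))\ne0$, then neither of the numbers
$\Phi_\pm(u,v)F_\lambda(u,v)$ is a square. Indeed, both are nonconstant linear
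functions of $\lambda$.
\end{itemize}
Infinitely many integers $\lambda$ satisfy all three conditions. For such a
$\lambda$, every rational point of $C_\pm(f_\lambda)$ lies above a root of $B$.
There are no rational points above $1$, $c$, $t_1$, or $t_2$, so Step~2 gives~(c).
No two of the $f_\lambda$ are proportional, so by the last statement of
Theorem~\ref{T-simple} the curves fall into infinitely many geometric isomorphism
classes. \qed

\section{Proof of Theorem~\ref{T-more}}
\label{S-more}

We keep $N$ and change $M$. Let $S$ consist of three algebraic numbers, and let
$\gamma_1$, $\gamma_2$, $\gamma_3$ be standard generators of $\pi$, with
$\gamma_1\gamma_2\gamma_3$ a loop around~$\infty$. Let $M$ have orthonormal basis
$a_j$, $b_j$ for $j\in\BZ/3\BZ$, and put $\alpha_j=a_j+b_j$ and $\beta_j=a_j-b_j$.
Define
$$\theta_M(\alpha_j)=2\beta_{j+1},\qquad\theta_M(\beta_{j+1})=-2\alpha_j .$$
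In the orthonormal basis $\theta_M$ is skew-symmetric with entries in
$\{0,\pm1\}$, and $\theta_M^2=-4$. Let $\pi$ act as follows:
\begin{align*}
\gamma_1&\text{ fixes }\alpha_0,\alpha_2,\beta_2\text{ and negates }
\beta_0,\alpha_1,\beta_1;\\
\gamma_2&\colon\ \alpha_j\mapsto\beta_{-j},\quad\beta_j\mapsto\alpha_{-j};\\
\gamma_3&\colon\ \alpha_j\mapsto\beta_{1-j},\quad\beta_j\mapsto-\alpha_{1-j}.
\end{align*}
These are signed permutations of the $a_j$ and $b_j$. The first two are
involutions that anticommute with $\theta_M$, while $\gamma_3$ commutes with
$\theta_M$ and has square $-1$. Also $(\gamma_1\gamma_2\gamma_3)^3=-1$ on $M$.

The elements of the image of $\pi$ that are diagonal with respect to the
$\alpha_j$ and $\beta_j$ form a normal $2$-subgroup, which contains $\gamma_1$.
The conjugates of $\gamma_1$ by the powers of $\gamma_2\gamma_3$ show that this
subgroup acts on the six lines through six distinct characters. The lines are
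permuted transitively, so $M$ is absolutely irreducible.

Let $\rho$ take $\gamma_1$, $\gamma_2$, $\gamma_3$ to lifts of $(12)$, $(13)$, and
$(12)(34)$. These permutations generate $S_4$, and their product is a $3$-cycle.
Lemma~\ref{L-tensor} applies to $L=M\otimes N$, and each $\gamma_i$ acts on $L$ as
an involution. The three generators fix $8$, $4$, and $0$ of the $24$ axes of $L$,
and their product has eight cycles of length $3$. The total ramification of
$X(L)\to\BP^1$ is therefore $8+10+12+16=46$, so $X(L)$ has genus $0$.

Half of the fixed axes of $\gamma_1$ and of $\gamma_2$ are negative, which gives
six negative cycles. The cube of the loop around $\infty$ acts on $L$ as $\pm1$,
so this loop has either no negative cycles or eight. Changing the sign of
$\rho(\gamma_3)$ exchanges the two cases. Hence, if $f$ is separable of degree
$r\ge1$ and has no roots in $S$, we can arrange for $C=C(L\otimes\chi_f)$ to have
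either $6+24r$ or $14+24r$ branch points. Its genus is then $12r+2$ or $12r+6$.

Proposition~\ref{P-iso} applies to $L\otimes\chi_f$, with $\eps=\det\rho$ and
$$k=3,\qquad\theta_1=1\otimes\theta_N,\qquad\theta_2=\theta_M\otimes1 .$$
All of the covers are defined over a number field if $f$ is. By
Proposition~\ref{P-simple}, as one root of $f$ varies we obtain infinitely many
curves $C$ over $\overline\BQ$ for which $\End\Jac C$ is an order in
$\BQ(\sqrt3)$ containing $\sigma$, where $\sigma^2=12$. As in
Theorem~\ref{T-simple}, they fall into infinitely many isomorphism classes.

In view of Proposition~\ref{P-iso}(c), it remains to show that $\sigma/2$ is not
an endomorphism, that is, that $\sigma$ is nonzero on the $2$-torsion. The $24$
Weierstrass points of $C$ above a root of $f$ are indexed by the axes of $L$. They
do not exhaust the Weierstrass points, so their subsets of even size form a
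subgroup of $(\Jac C)[2]$. The correspondences $W_i$ act on these points by the
matrices $\theta_i$ with the signs removed, so $\sigma$ acts on the subgroup by
$\theta_M\otimes\theta_N$ modulo $2$. If $e$ and $e'$ span distinct axes of $N$,
this matrix takes the two-element set $\{a_0\otimes e,\,a_0\otimes e'\}$ to a set
with eight elements. Thus $\End\Jac C=\BZ[\sigma]\cong\BZ[2\sqrt3]$. \qed

\section{Examples}
\label{S-examples}

\begin{example}
Let
$$G=4(5u^2+24u-5)(6u^2+5u-6)(11u^2+12u+6)(5u^2-10u+29).$$
For every rational number $t$ outside $\{0,1,c\}$, the two genus-$10$ curves
$$y^2=q\,Q_+\cdot(G^2-t\Delta^4)\qquad\text{and}\qquad
y^2=q\,Q_-\cdot(G^2-t\Delta^4)$$
have Jacobians that are isomorphic over $\BQ$. For all but finitely many $t$, the
Jacobians are absolutely simple and the curves are geometrically non-isomorphic.
\end{example}

\begin{proof}
We have $x^2-1=G/\Delta^2$. Apply Theorems~\ref{T-iso} and~\ref{T-simple} with
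$f=\tau-t$.
\end{proof}

\begin{example}
For every $g\ge42$ with $g\equiv2\bmod8$, there is an absolutely simple abelian
variety over $\BQ$ that is the Jacobian both of a genus-$g$ curve with rational
points and of a genus-$g$ curve that violates the Hasse principle.
\end{example}

\begin{proof}
Take $a=1$ and $b=0$ in Theorem~\ref{T-points}.
\end{proof}

\begin{rem}
Theorems~\ref{T-simple} and~\ref{T-more} together cover every genus $g\ge10$ with
$g\equiv2\bmod4$ and $g\not\equiv22\bmod24$. We do not know whether distinct curves
with isomorphic simple Jacobians exist in characteristic $0$ in every genus. A
simple abelian variety with multiplication by a real quadratic field has even
dimension, so Proposition~\ref{P-iso} cannot give examples of odd genus.
\end{rem}

\end{document}
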